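\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mfy}{\mathfrak{y}}

\begin{document}

\baselineskip=17pt

\title[A short proof of the Sakuma--Yoshida limit theorems]
{A short proof of the Sakuma--Yoshida limit theorems
for free multiplicative convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\rho\neq\delta_0$ be a probability measure on $[0,\infty)$ with finite
second moment, and let $\gamma$ be its variance divided by its squared mean.
Sakuma and Yoshida showed that $(\rho^{\boxtimes n})^{\boxplus n}$, rescaled to
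have mean one, converges to the law with $S$--transform $e^{-\gamma z}$, and
they gave a boolean analogue. We prove both theorems by one elementary
argument. An exact identity replaces the inversion of a Taylor expansion, and
the normalization of the mean gives the convergence and the existence of the
limit together. Neither the L\'evy--Khintchine theory of $\boxtimes$ nor a
continuity theorem for the $S$--transform is needed.
\end{abstract}

\maketitle

\section{Introduction}
The usual proof of the classical central limit theorem has three parts. One
expands the characteristic function at the origin, raises the expansion to the
$n$th power, and returns from functions to measures. The middle part is a line
of calculus, and the work lies in the other two. Limit theorems in free
probability often follow the same plan. There the first and last parts are
heavier, because the linearizing transforms are defined through inverse
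functions.

Sakuma and Yoshida \cite[Theorem 3.3]{SY13} found a limit theorem that combines
the free multiplicative convolution $\boxtimes$ with the free additive
convolution $\boxplus$. If a law $\rho$ on $[0,\infty)$ has mean one and
variance $\gamma$, then $(\rho^{\boxtimes n})^{\boxplus n}$, dilated by $1/n$,
converges to a law with $S$--transform $e^{-\gamma z}$. With the boolean
convolution $\uplus$ in place of $\boxplus$, the limit has $\Sigma$--transform
$e^{-\gamma z}$.

We know of three earlier proofs. The original one expands the moment generating
function and inverts the expansion in two steps. It takes the existence of the
limit law from the description of $\boxtimes$--infinitely divisible measures by
Bercovici and Voiculescu (\cite[Lemma 7.1]{BV92}, \cite[Theorem 6.13]{BV93}),
and it relies on a continuity theorem to pass from $S$--transforms to measures.
Arizmendi and Vargas \cite{AV12} gave a proof for compactly supported $\rho$ by
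counting non-crossing partitions. Hassairi and Fakhfakh \cite{HF20} used the
variance functions of Cauchy--Stieltjes kernel families. They conclude with a
convergence theorem of Bryc \cite{Br09}, which asks for analyticity in a
complex neighborhood of the mean. A second moment alone does not provide this.

Here we prove the full theorem, under the second moment assumption only, from
the standard rules for computing with $S$--transforms. The proof rests on two
observations. First, if $\rho$ has mean $m_1$ and
$M_p=\int x^p(1-ux)^{-1}\rho(dx)$, then
\[
m_1S_\rho(z)=1-\Big(\frac{M_0M_2}{M_1^2}-1\Big)z \qquad\text{at } z=M_0-1 .
\]
The expansion of $S_\rho$ then follows from dominated convergence, with no
series to invert. Second, all the rescaled measures have mean exactly one. They
are therefore tight, and their moment generating functions are $1$--Lipschitz
on the negative axis. This produces the limit law and identifies it, so it
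replaces both the existence theorem and the continuity theorem. The free and
boolean cases are proved together.

The middle part, the computation of the $n$th power, is that of Sakuma and
Yoshida. For real $u$, the identity above is a form of the relation between the
$S$--transform and the variance function in \cite[Proposition 2.2]{HF20}. We
derive it in one line, for complex $u$. The treatment of $S$ as a function of a
real variable follows Haagerup and M\"oller \cite{HM13}, and its expansions on
the real axis are studied in \cite{KS21}. Deducing convergence from tightness
and uniqueness is the classical argument behind L\'evy's continuity theorem.

Section 2 recalls the transforms and their rules. Section 3 contains the proof.
Section 4 deduces the infinite divisibility of the free limit and shows that
the second moment is needed. Results of \cite{SY13} are numbered as in its arXiv
version.

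%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
We write $\mathcal{P}_+$ for the set of Borel probability measures on
$[0,\infty)$, $m_p(\mu)$ for the $p$th moment of $\mu$, and $D_c(\mu)$ for the
image of $\mu$ under $x\mapsto cx$. The set $\mathcal{P}_+$ is stable under
$\boxtimes$ and under the powers for $\boxplus$ and $\uplus$; see
\cite{BV93,BN08}. The open left half plane is denoted by $i\C^+$.

\subsection{The $S$ and $\Sigma$--transforms}
The moment generating function of $\mu\in\mathcal{P}_+$ is
\[
\Psi_\mu(u)=\int\frac{ux}{1-ux}\,\mu(dx),\qquad u\in\C\setminus[0,\infty),
\]
and its Cauchy transform is $G_\mu(\zeta)=(1+\Psi_\mu(1/\zeta))/\zeta$. For
$\mu\ne\delta_0$, the function $\Psi_\mu$ is univalent on $i\C^+$
\cite[Proposition 6.2]{BV93}, and one defines
\begin{equation}\label{def}
S_\mu(z)=\Sigma_\mu\Big(\frac{z}{1+z}\Big)=\frac{(1+z)u}{z},
\qquad z=\Psi_\mu(u),\quad u\in i\C^+ .
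\end{equation}
Here $z\neq0,-1$, since $(1-ux)^{-1}$ has positive real part. Thus $S_\mu$ is
analytic on the region $\mathfrak{D}_\mu=\Psi_\mu(i\C^+)$, and $\Sigma_\mu$ is
analytic on its image $\mathfrak{D}'_\mu$ under $z\mapsto z/(1+z)$. On the
negative axis $\Psi_\mu$ increases from $\mu(\{0\})-1$ to $0$, so $S_\mu$ is
defined and positive on $(\mu(\{0\})-1,0)$. Three facts are immediate from
\eqref{def}.
\begin{enumerate}[(a)]
\item For $-1<z<0$ and $s>0$, the equation
$\Psi_\mu\big(\frac{z}{1+z}s\big)=z$ holds exactly when $S_\mu$ is defined at
$z$ and $S_\mu(z)=s$.
\item $1/S_\mu(z)\to m_1(\mu)\in(0,\infty]$ as $z\uparrow0$, by monotone
convergence in $z/u=\int x(1-ux)^{-1}\mu(dx)$.
\item The values of $S_\mu$ on an interval $(-\varepsilon,0)$ determine $\mu$.
Indeed, they give $\Psi_\mu$ on an interval, and then the identity theorem and
Stieltjes inversion give $\mu$.
\end{enumerate}

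\subsection{Rules for free and boolean convolutions}
The following standard rules are also the starting point of \cite{SY13}. They
hold without any moment assumption.

\begin{prop}\label{rules}
Let $\mu,\nu\in\mathcal{P}_+\setminus\{\delta_0\}$, $c>0$ and $n\in\N$. For
$z<0$ close to $0$,
\begin{align*}
S_{D_c(\mu)}(z)&=\frac1cS_\mu(z), &
S_{\mu\boxtimes\nu}(z)&=S_\mu(z)S_\nu(z),\\
S_{\mu^{\boxplus n}}(z)&=\frac1nS_\mu\Big(\frac zn\Big), &
S_{\mu^{\uplus n}}(z)&=\frac1nS_\mu\Big(\frac{z}{n+(n-1)z}\Big).
\end{align*}
\end{prop}

\begin{proof}
The first rule follows from $\Psi_{D_c(\mu)}(u)=\Psi_\mu(cu)$. The second is
Voiculescu's multiplication theorem, in the form \cite[Corollary 6.6]{BV93}.
The other two restate the additivity of the transforms that linearize
$\boxplus$ and $\uplus$. The usual reference \cite{BN08} defines $S_\mu$ for
compact support, so we recall why they hold in general.

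The function $\eta_\mu=\Psi_\mu/(1+\Psi_\mu)$ is additive under $\uplus$
\cite{SW97}, and $\Sigma_\mu(\eta_\mu(u))=u/\eta_\mu(u)$. Hence
$\Sigma_{\mu^{\uplus n}}(w)=\frac1n\Sigma_\mu(w/n)$. With $w=z/(1+z)$, this is
the fourth rule.

For small $v$ with $\arg v=-3\pi/4$, the $R$--transform $R_\mu(v)$ is
continuous, tends to $0$ with $v$, is additive under $\boxplus$, and satisfies
$G_\mu((1+R_\mu(v))/v)=v$ \cite[Section 5]{BV93}. The last equation says that
$\Psi_\mu(u)=R_\mu(v)$ at $u=v/(1+R_\mu(v))$. The same equation for
$\mu^{\boxplus n}$ then reads
\[
\Psi_{\mu^{\boxplus n}}\Big(u\,\frac{1+\Psi_\mu(u)}{1+n\Psi_\mu(u)}\Big)
=n\Psi_\mu(u).
\]
Both sides are analytic for small $u$ with $|\arg(-u)|<\pi/3$, so they agree
for small $u<0$. By (a), this is the third rule.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the limit theorems}
M\l otkowski \cite{Ml10} obtained the boolean limit for the free Poisson law,
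and Sakuma and Yoshida treated every law with a second moment. Accordingly, we
fix $\rho\in\mathcal{P}_+\setminus\{\delta_0\}$ with $m_2(\rho)<\infty$ and put
\[
m_p=m_p(\rho),\qquad
\gamma=\frac{m_2}{m_1^2}-1=\frac{\mathrm{Var}(\rho)}{m_1^2},\qquad
s_0=\frac1{m_1},\qquad s_1=-\frac{\gamma}{m_1}.
\]

\subsection{Expansion of the $S$--transform}
\begin{lem}\label{exp}
We have $m_1S_\rho(z)=1-\gamma z+o(z)$ as $z\to0$ in $\mathfrak{D}_\rho$.
\end{lem}

\begin{proof}
Write $z=\Psi_\rho(u)$ with $u\in i\C^+$, and let
$M_p=\int x^p(1-ux)^{-1}\rho(dx)$ for $p=0,1,2$. Then $1+z=M_0$, $z=uM_1$ and
$m_1=M_1-uM_2$. By \eqref{def},
\begin{equation}\label{exact}
m_1S_\rho(z)=(M_1-uM_2)\frac{M_0}{M_1}
=1-\Big(\frac{M_0M_2}{M_1^2}-1\Big)z .
\end{equation}
Since $\operatorname{Re}u<0$, we have $|1-ux|^2\ge1+|u|^2x^2$. Hence
$|u|\geq r>0$ implies
\[
|1+z|=|M_0|\le\int(1+r^2x^2)^{-1/2}\rho(dx)<1 ,
\]
so $z\to0$ forces $u\to0$. As $|1-ux|\geq1$, dominated convergence gives
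$M_p\to m_p$, and the last bracket in \eqref{exact} tends to $\gamma$.
\end{proof}

\subsection{Limit theorems}
We allow $k$ multiplicative factors, where $k=k(n)\in\N$ is any sequence with
$k/n\to1$. In \cite{SY13}, $k=n$ in the free case and $k=n-1$ in the boolean
case.

\begin{thm}[Sakuma--Yoshida]\label{main}
With the notation above, the following hold.
\begin{enumerate}[{\rm (1)}]
\item $S_\rho(z)=s_0+s_1z+o(z)$ as $z\to0$ in $\mathfrak{D}_\rho$. There is a
measure $\mfy_\gamma\in\mathcal{P}_+$ with $S_{\mfy_\gamma}(z)=e^{-\gamma z}$,
and
\[
D_{s_0^k/n}\big((\rho^{\boxtimes k})^{\boxplus n}\big)\to\mfy_\gamma
\quad\text{in distribution.}
\]
\item $\Sigma_\rho(z)=s_0+s_1z+o(z)$ as $z\to0$ in $\mathfrak{D}'_\rho$. There
is a measure $\mfs_\gamma\in\mathcal{P}_+$ with
$\Sigma_{\mfs_\gamma}(z)=e^{-\gamma z}$, and
\[
D_{s_0^k/n}\big((\rho^{\boxtimes k})^{\uplus n}\big)\to\mfs_\gamma
\quad\text{in distribution.}
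\]
\end{enumerate}
\end{thm}

\begin{proof}
Both expansions follow from Lemma \ref{exp}, because
$\Sigma_\rho(z)=S_\rho(z/(1-z))$. Let $\mu_n$ be the $n$th measure of either
sequence. For $z\in J=(-\frac12,0)$, put
\[
z_n=\frac zn,\quad w=z\quad\text{in (1)},\qquad
z_n=\frac z{n+(n-1)z},\quad w=\frac z{1+z}\quad\text{in (2)}.
\]
In both cases $-1/n<z_n<0$ and $nz_n\to w$. For $n\geq1/(1-\rho(\{0\}))$,
the function $u_n$ below is therefore negative and real analytic on $J$, and
Lemma \ref{exp} gives
\[
u_n(z):=\frac z{1+z}\big(m_1S_\rho(z_n)\big)^k
\longrightarrow\frac z{1+z}\,e^{-\gamma w}=:u_\infty(z).
\]
By Proposition \ref{rules}, $S_{\mu_n}(z)=(m_1S_\rho(z_n))^k$ for $z\in J$
close to $0$. So (b) and (a) give
\begin{equation}\label{key}
m_1(\mu_n)=1,\qquad \Psi_{\mu_n}(u_n(z))=z,
\end{equation}
and the second equation extends to all $z\in J$ by analyticity.

Since the means equal one, the sequence $(\mu_n)$ is tight by Markov's
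inequality, and $0\le\Psi_{\mu_n}'(u)=\int x(1-ux)^{-2}\mu_n(dx)\le1$ for
$u<0$. Consequently
\[
\big|\Psi_{\mu_n}(u_\infty(z))-z\big|\le|u_\infty(z)-u_n(z)|\to0,
\qquad z\in J.
\]
For $u<0$, the function $x\mapsto ux/(1-ux)$ is bounded and continuous on
$[0,\infty)$. Hence every subsequential limit $\mu\in\mathcal{P}_+$ of
$(\mu_n)$ satisfies $\Psi_\mu(u_\infty(z))=z$. By (a), this means that
$S_\mu(z)=e^{-\gamma w}$ on $J$. By (c), there is only one such $\mu$, so the
tight sequence $(\mu_n)$ converges to it. We have found
$S_\mu(z)=e^{-\gamma z}$ in case (1) and $\Sigma_\mu(w)=e^{-\gamma w}$ in case
(2) on an interval, and hence on the whole domain by the identity theorem.
\end{proof}

\begin{rem}
The printed statement in \cite[Theorem 3.3]{SY13} needs three small
adjustments, which we have made.
\begin{enumerate}[(1)]
\item It asserts $s_1<0$. This holds exactly when $\rho$ is not a point mass.
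Theorem \ref{main} also covers $\rho=\delta_a$ with $a>0$, where $s_1=0$.
\item In the boolean case it pairs $k=n-1$ with the dilation $s_0^n/n$ rather
than $s_0^{n-1}/n$. By Theorem \ref{main}, that sequence converges to
$D_{s_0}(\mfs_\gamma)$, which equals $\mfs_\gamma$ only if $m_1=1$.
\item It writes $\mathfrak{D}_\rho$ for the region in both expansions. We have
proved the expansion of $\Sigma_\rho$ on the whole region where $\Sigma_\rho$
is defined.
\end{enumerate}
\end{rem}

As in \cite[Corollary 3.4]{SY13}, the convolutions may be taken in the other
order.

\begin{cor}
In distribution,
\[
D_{(s_0/n)^k}\big((\rho^{\boxplus n})^{\boxtimes k}\big)\to\mfy_\gamma,\qquad
D_{(s_0/n)^k}\big((\rho^{\uplus n})^{\boxtimes k}\big)\to\mfs_\gamma .
\]
\end{cor}

\begin{proof}
By Proposition \ref{rules}, these measures have $S$--transform
$(m_1S_\rho(z_n))^k$ for $z<0$ close to $0$. By (c), they are the measures
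$\mu_n$ above. This commutation is due to Belinschi and Nica \cite{BN08}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Infinite divisibility of the limit distribution}
\subsection{The free case}
Infinite divisibility played no part in the proof, and it can now be deduced
from the theorem. Sakuma and Yoshida proved that $\mfy_\gamma$ is
$\boxplus$--infinitely divisible by means of the Lambert $W$ function. Their
scaling relations \cite[Theorem 4.1(5)]{SY13} suggest writing down the
convolution roots instead.

\begin{prop}
For every $\gamma\ge0$ and $n\in\N$,
\[
\mfy_\gamma=\big(D_{1/n}(\mfy_{n\gamma})\big)^{\boxplus n}
=(\mfy_{\gamma/n})^{\boxtimes n}.
\]
In particular, $\mfy_\gamma$ is infinitely divisible for both $\boxplus$ and
$\boxtimes$.
\end{prop}

\begin{proof}
The law $(t\delta_0+\delta_{1+t})/(1+t)$ has mean one and variance $t$, so
Theorem \ref{main} provides $\mfy_t$ for every $t\ge0$. By Proposition
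\ref{rules}, all three measures have $S$--transform $e^{-\gamma z}$ for $z<0$
close to $0$. By (c), they are equal.
\end{proof}

\subsection{Concluding remark}
The same argument shows that the second moment cannot be dropped. Suppose that
$m_1<\infty=m_2$. For $u<0$ we have $M_2\le m_1/|u|$, so \eqref{exact} still
holds, and so does \eqref{key}. The last bracket in \eqref{exact} now tends to
$+\infty$ as $z\uparrow0$, by monotone convergence. Hence $u_n(z)\to-\infty$
for each $z\in J$. Since $\Psi_{\mu_n}$ is increasing, \eqref{key} gives
$z\le\Psi_{\mu_n}(-1)\le0$ for large $n$. As $z\in J$ is arbitrary,
$\int x(1+x)^{-1}\mu_n(dx)\to0$. Thus both sequences in Theorem \ref{main}
converge to $\delta_0$.

\end{document}
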